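\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}

\title{Merging for inhomogeneous finite Markov chains:\\
a proof by cancellation in $\ell^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Saloff-Coste and Z\'u\~niga used Nash inequalities to show that $c$-stable,
uniformly elliptic birth and death chains on $\{0,\ldots,N\}$ merge in
relative-sup after order $N^2$ steps. We derive this from the triangle
inequality and one use of the Cauchy--Schwarz inequality, with a constant
linear in $c$. A separate short argument proves their general Nash estimates.
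\end{abstract}

\section{Introduction}

\subsection{Background}
A Markov chain whose kernel changes at every step need not converge, but it
may still forget its starting point. This is called merging. The test case in
the work of Saloff-Coste and Z\'u\~niga \cite{SZ1,SZ2} is a sequence of birth
and death kernels on $V_N=\{0,\ldots,N\}$ such that
\begin{equation}\label{elliptic}
K_i(x,y)\ge 1/4\qquad\text{whenever } |x-y|\le 1.
\end{equation}
Under a hypothesis called $c$-stability, singular values give relative-sup
merging after order $N^2\log N$ steps \cite{SZ1}. Theorem~1.14 of \cite{SZ2}
removes the logarithm. Stability cannot simply be dropped: Huang \cite{H}
showed that merging may take exponential time even when all the reversible
measures are close to uniform.

The proof in \cite{SZ2} follows the method of \cite{DS}. A Nash inequality and
a spectral gap bound for the path are transferred by comparison to the
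operators $K_i^*K_i$. A nonlinear difference inequality then gives an
$\ell^1\to\ell^2$ bound. Duality, a bootstrap and interpolation give an
$\ell^2\to\ell^\infty$ bound, and singular values join the two. Later work on
increasing reference measures \cite{DHZ,M} also uses Nash inequalities. For
changing graphs with a common stationary measure, Sauerwald and Zanetti
\cite{SaZ} avoid the logarithm by a Nash-type lower bound on the Dirichlet
form, used once in each direction of time.

The purpose of this note is to give a proof that needs none of these steps.
The idea is that averaging a function which changes sign cancels part of its
$\ell^1$ norm. If a number $r$ lies between the extreme values of
$K_1\cdots K_nf$, then such a cancellation occurred at each of the $n$ steps
applied to $f-r$. The total cancellation is at most the initial norm.
Integrating over $r$ gives an $\ell^1\to\ell^\infty$ bound directly.

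Several ingredients have precedents. The closest is the work of Nedi\'c,
Olshevsky, Ozdaglar and Tsitsiklis \cite{NOOT} on doubly stochastic matrices.
They sort the values of a function, use connectivity across each resulting
cut, and apply Cauchy--Schwarz to the gaps. They do this for the variance,
whose decay rate alone loses a factor $\log N$ in relative-sup. Convex
Lyapunov functions weighted by evolving measures appear in Touri and Nedi\'c
\cite{TN}. Following all levels of a function at once is the idea behind the
Lov\'asz--Simonovits curve \cite{LS} and evolving sets \cite{MP}, and our
telescoping sum is an averaged, discrete form of Tanaka's formula. Iterating a
contraction of the oscillation goes back to Markov and Dobrushin. Our
contribution is to combine these ideas into Proposition~\ref{pro-osc}.

Section~\ref{sec-cancel} contains the whole proof of the birth and death
theorem. In \cite{SZ2} that theorem is obtained from general estimates for
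chains satisfying Nash inequalities. Section~\ref{sec-nash}, which is
independent of Section~\ref{sec-cancel}, proves these as well, without the
bootstrap or interpolation. Neither section relies on a result from the papers
cited above. The logarithmic Sobolev part of \cite{SZ2} plays no role in these
theorems and is not treated here.

\subsection{Basic notation}
Let $(K_i)_1^\infty$ be Markov kernels on a finite set $V$. Write
$K_{m,n}=K_{m+1}\cdots K_n$, with $K_{n,n}=I$, and
$Kf(x)=\sum_yK(x,y)f(y)$. Given a probability measure $\mu_0$, put
$\mu_n=\mu_0K_{0,n}$, so that
\begin{equation}\label{mean}
\mu_m(K_{m,n}f)=\mu_n(f).
\end{equation}
The norm of $\ell^p(\mu_n)$ is written $\|\cdot\|_{p,n}$, and
$\osc f=\max f-\min f$.

\subsection{Merging time and stability}
The next two definitions are those of \cite{SZ2}.

\begin{defin}
For $\varepsilon\in(0,1)$, the relative-sup merging time
$T_\infty(\varepsilon)$ is the least $n$ for which
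\[
\max_{x,y,z\in V}\left|\frac{K_{0,n}(x,z)}{K_{0,n}(y,z)}-1\right|<\varepsilon .
\]
Here $0/0=1$, and $a/0=\infty$ if $a>0$.
\end{defin}

\begin{defin}
Let $c\ge1$. The sequence $(K_i)_1^\infty$ is $c$-stable with respect to
$\mu_0$ if $c^{-1}\mu_0\le\mu_n\le c\mu_0$ for every $n$. A family of kernels
is $c$-stable with respect to $\mu_0$ if every sequence drawn from it is.
\end{defin}

\begin{theo}\label{th-main}
Let $N\ge1$ and let $(K_i)_1^\infty$ be birth and death kernels on $V_N$
satisfying \eqref{elliptic}. If the sequence is $c$-stable with respect to the
uniform measure, then for all $\varepsilon\in(0,1)$,
\[
T_\infty(\varepsilon)\le 99\,c\,N^2\bigl(1+\log(1/\varepsilon)\bigr).
\]
\end{theo}

This is \cite[Theorem 1.14]{SZ2} with the explicit constant $A(c)=99c$. The
hypothesis made there on the reversible measures of the $K_i$ is not needed,
and only the lower bound in the definition of stability will be used.

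\section{Cancellation and merging}\label{sec-cancel}

In this section $|V|=N+1\ge2$, and we assume that there are $\alpha,\beta>0$
such that:
\begin{itemize}
\item[(a)] for every $i\ge1$ and every nonempty proper subset $S$ of $V$, some
point $x$ satisfies both $K_i(x,S)\ge\alpha$ and $K_i(x,V\setminus S)\ge\alpha$;
\item[(b)] $\mu_i(x)\ge\beta$ for all $i\ge0$ and $x\in V$.
\end{itemize}
In the setting of Theorem~\ref{th-main}, (a) holds with $\alpha=1/4$: take a
point $x\in S$ that has a neighbor outside $S$. Stability gives (b) with
$\beta=1/(c(N+1))$.

\subsection{An oscillation bound}

\begin{pro}\label{pro-osc}
Assume \textup{(a)} and \textup{(b)}. For $0\le m<n$ and $f\colon V\to\mathbb R$,
\[
\osc(K_{m,n}f)\le\frac{2N}{\alpha\beta\,(n-m)}\,\|f-\mu_n(f)\|_{1,n}.
\]
\end{pro}

\begin{proof}
Put $f_i=K_{i,n}f$ for $m\le i\le n$, and let $a=\min f_m$, $b=\max f_m$. We
may assume $a<b$. The values of $f_m=K_{m,i}f_i$ are averages of values of
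$f_i$, so
\begin{equation}\label{range}
\min f_i\le a<b\le\max f_i .
\end{equation}
For $r\in(a,b)$, let $\rho_i(r)=\min_x|f_i(x)-r|$.

Fix such an $r$ and $m<i\le n$. Set $g=f_i-r$, so that $K_ig=f_{i-1}-r$. By
\eqref{range}, the set $S=\{g>0\}$ is nonempty and proper. The positive and
negative parts of $g$ satisfy $g^+\ge\rho_i(r)$ on $S$ and $g^-\ge\rho_i(r)$
on $V\setminus S$. By (a), the nonnegative function
\[
K_i|g|-|K_ig|=2\min\{K_ig^+,K_ig^-\}
\]
is therefore at least $2\alpha\rho_i(r)$ at some point. Integrating it against
$\mu_{i-1}$ and using (b), we get
\[
2\alpha\beta\,\rho_i(r)\le\|f_i-r\|_{1,i}-\|f_{i-1}-r\|_{1,i-1}.
\]
The right-hand side telescopes, and $\|f_m-r\|_{1,m}\ge|\mu_n(f)-r|$ by
\eqref{mean}. Hence
\begin{equation}\label{total}
2\alpha\beta\sum_{i=m+1}^n\rho_i(r)\le\|f-r\|_{1,n}-|\mu_n(f)-r|
\le\|f-\mu_n(f)\|_{1,n}.
\end{equation}

By \eqref{range}, at most $N-1$ values of $f_i$ lie in $(a,b)$. They cut
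$(a,b)$ into at most $N$ intervals, of lengths $l_1,l_2,\ldots$. On each of
these, $\rho_i$ is at least the distance to the nearer endpoint. By
Cauchy--Schwarz,
\[
\int_a^b\rho_i(r)\,dr\ge\sum_k\frac{l_k^2}{4}\ge\frac{(b-a)^2}{4N}.
\]
Integrating \eqref{total} over $(a,b)$ now gives
\[
\frac{\alpha\beta\,(n-m)}{2N}\,(b-a)^2\le(b-a)\,\|f-\mu_n(f)\|_{1,n}.\qedhere
\]
\end{proof}

\subsection{Relative-sup merging}

\begin{theo}\label{th-merge}
Assume \textup{(a)} and \textup{(b)}, and set
$L=\lceil 4N/(\alpha\beta)\rceil$. For all integers $k\ge2$ and $n\ge kL$,
\[
\max_{x,y,z\in V}\left|\frac{K_{0,n}(x,z)}{K_{0,n}(y,z)}-1\right|\le 2^{2-k}.
\]
\end{theo}

\begin{proof}
If $t-s\ge L$, Proposition~\ref{pro-osc} gives, for every function $g$,
\begin{equation}\label{half}
\osc(K_{s,t}g)\le\tfrac12\|g-\mu_t(g)\|_{1,t}\le\tfrac12\osc g .
\end{equation}
Fix $z$ and let $f=\mathbf 1_{\{z\}}/\mu_n(z)$, so that $\mu_n(f)=1$ and
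$\|f-1\|_{1,n}\le2$. Write $K_{0,n}$ as a product of $k$ blocks of at least
$L$ kernels each, and apply them to $f$ from right to left. By \eqref{half},
the oscillation is at most $1$ after one block, and each further block at
least halves it. Thus $h=K_{0,n}f=K_{0,n}(\cdot,z)/\mu_n(z)$ satisfies
$\osc h\le2^{1-k}\le1/2$. Since $\mu_0(h)=1$, we have $h\ge1/2$. Therefore
$|h(x)/h(y)-1|\le2\osc h\le2^{2-k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
Here $L=\lceil16cN(N+1)\rceil\le33cN^2$. The integer
$k=3+\lfloor\log_2(1/\varepsilon)\rfloor$ satisfies $2^{2-k}<\varepsilon$ and
$k\le3(1+\log(1/\varepsilon))$. Theorem~\ref{th-merge} gives
$T_\infty(\varepsilon)\le kL$.
\end{proof}

\begin{rem}
Condition (a) requires neither reversibility nor a fixed graph. It holds
whenever $K_i(x,x)\ge\alpha$ for all $x$ and the pairs with
$K_i(x,y)\ge\alpha$ form a connected graph once directions are ignored. This
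graph may change arbitrarily with $i$.
\end{rem}

\section{Nash inequalities}\label{sec-nash}

We turn to the general estimates of \cite[Sections 2.4 and 2.5]{SZ2}, in which
a Nash inequality is the hypothesis. We drop (a) and (b) and assume, as is
done there, that every $\mu_i$ is positive.

\subsection{Dirichlet forms}
The adjoint of $K_i\colon\ell^2(\mu_i)\to\ell^2(\mu_{i-1})$ is the Markov
kernel $K_i^*(y,x)=\mu_{i-1}(x)K_i(x,y)/\mu_i(y)$, and
$\mu_iK_i^*=\mu_{i-1}$. By Jensen's inequality, $K_i$ and $K_i^*$ are
contractions between the corresponding $\ell^p$ spaces. The Dirichlet form of
$K_i^*K_i$ is
\[
\mathcal E_i(f)=\|f\|_{2,i}^2-\|K_if\|_{2,i-1}^2
=\mu_{i-1}\bigl(K_i(f^2)-(K_if)^2\bigr).
\]
Fix $C,D>0$ and $T\ge1$; the parameter $T$ is called $N$ in \cite{SZ2}. The
Nash inequality at time $i$ states that, for all $f$,
\begin{equation}\label{nash}
\|f\|_{2,i}^{2+1/D}\le
C\Bigl(\mathcal E_i(f)+\frac1T\|f\|_{2,i}^2\Bigr)\|f\|_{1,i}^{1/D}.
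\end{equation}
For $0<\|f\|_{1,i}\le1$, it gives
\begin{equation}\label{nash2}
\|f\|_{2,i}^{1/D}\le
C\biggl(1+\frac1T-\frac{\|K_if\|_{2,i-1}^2}{\|f\|_{2,i}^2}\biggr).
\end{equation}
Set $\theta=\max\{1,2D\}$ and $C_1=C(1+\theta)$.

\subsection{One recursion for both directions of time}
The bootstrap in \cite{SZ2} is used because \eqref{nash} concerns $K_i^*K_i$
and not $K_iK_i^*$. It can be avoided by applying \eqref{nash} to the output
of $K_i^*$.

\begin{theo}\label{th-nash}
Suppose that $1\le n-m\le T$ and that \eqref{nash} holds for $m<i\le n$. Then
\[
\max\bigl\{\|K_{m,n}\|_{\ell^1(\mu_n)\to\ell^2(\mu_m)},\,
\|K_{m,n}\|_{\ell^2(\mu_n)\to\ell^\infty(\mu_m)}\bigr\}
\le\Bigl(\frac{C_1}{n-m}\Bigr)^{D}.
\]
\end{theo}

\begin{proof}
By duality, the second norm equals
$\|K_{m,n}^*\|_{\ell^1(\mu_m)\to\ell^2(\mu_n)}$. Put $t=n-m$ and, for
$0\le j\le t$, consider either
\[
g_j=K_{n-j,n}\,g_0\ \text{ with the measure }\mu_{n-j},\qquad\text{or}\qquad
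g_j=K_{m,m+j}^*\,g_0\ \text{ with the measure }\mu_{m+j},
\]
where $\|g_0\|_1=1$. In both cases $\|g_j\|_1\le1$ and $u_j=\|g_j\|_2^2$ is
nonincreasing. We must show that $t\,u_t^{1/(2D)}\le C_1$, and we may assume
$u_t>0$. We claim that in both cases
\begin{equation}\label{rec}
u_j^{1/(2D)}\le C\Bigl(1+\frac1T-\frac{u_j}{u_{j-1}}\Bigr),\qquad1\le j\le t.
\end{equation}
In the first case, apply \eqref{nash2} with $i=n-j+1$ and $f=g_{j-1}$, and use
$u_j\le u_{j-1}$. In the second, apply it with $i=m+j$ and
$f=g_j=K_i^*g_{j-1}$, and use
\[
u_j^2=\langle g_{j-1},K_ig_j\rangle_{\mu_{i-1}}^2
\le u_{j-1}\,\|K_ig_j\|_{2,i-1}^2 .
\]

Now choose $j\in\{1,\ldots,t\}$ to maximize $j\,u_j^{1/(2D)}$. Maximality (or
positivity, if $j=1$) and Bernoulli's inequality give
\[
u_j/u_{j-1}\ge(1-1/j)^{2D}\ge(1-1/j)^\theta\ge1-\theta/j .
\]
Since $1/T\le1/j$, \eqref{rec} yields $j\,u_j^{1/(2D)}\le C_1$.
\end{proof}

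The remaining deductions are routine and follow \cite{SZ2}. Let $\sigma_i$ be
the second largest singular value of
$K_i\colon\ell^2(\mu_i)\to\ell^2(\mu_{i-1})$, that is, its norm on functions
of mean zero.

\begin{theo}\label{th-nash2}
Let $1\le m\le T$ and suppose that \eqref{nash} holds for $1\le i\le m$. For
$n\ge m$,
\begin{equation}\label{d2}
\max_x\Bigl\|\frac{K_{0,n}(x,\cdot)}{\mu_n}-1\Bigr\|_{2,n}
\le\Bigl(\frac{C_1}{m}\Bigr)^{D}\prod_{i=m+1}^n\sigma_i .
\end{equation}
If $n\ge2m$ and \eqref{nash} also holds for $n-m<i\le n$, then
\begin{equation}\label{dsup}
\max_{x,y}\Bigl|\frac{K_{0,n}(x,y)}{\mu_n(y)}-1\Bigr|
\le\Bigl(\frac{C_1}{m}\Bigr)^{2D}\prod_{i=m+1}^{n-m}\sigma_i .
\end{equation}
\end{theo}

\begin{proof}
Regard $\mu_l$ as the operator $f\mapsto\mu_l(f)$. The left-hand sides are the
$\ell^2\to\ell^\infty$ and $\ell^1\to\ell^\infty$ norms of
\[
K_{0,n}-\mu_n=K_{0,m}\,(K_{m,l}-\mu_l)\,K_{l,n},\qquad m\le l\le n.
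\]
By \eqref{mean} each $K_i$ preserves mean zero, so the middle factor has
$\ell^2\to\ell^2$ norm at most $\prod_{i=m+1}^l\sigma_i$. Take $l=n$ for
\eqref{d2} and $l=n-m$ for \eqref{dsup}, and apply Theorem~\ref{th-nash}.
\end{proof}

\begin{rem}\label{rem-compare}
For $t\ge1$ we have $C_1/t\le2C(1+\lceil4D\rceil)/(t+1)$. We thus obtain
Theorems~2.3 and~2.4 of \cite{SZ2} with smaller constants. The case $m=n\ge1$
of their Theorem~2.3 concerns the identity operator, whose two norms are at
most $(2C)^D$ by \eqref{nash2}.

The index ranges printed there need two corrections. First, the cases $n=0$ of
their Theorem~2.3 and $m=0$ of their Theorem~2.4 require a lower bound on
$\mu_0$. Second, their relative-sup estimate requires \eqref{nash} at the last
$m$ times, as in \eqref{dsup}; their proof uses this when it bounds
$K_{n-m,n}$. Section~\ref{sec-ex} shows that both corrections are necessary.
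Neither affects Theorem~\ref{th-main}.
\end{rem}

\subsection{Nash estimates and $c$-stability}
Suppose that $\kappa^{-1}\nu_i\le\mu_{i-1}\le\kappa\nu_i$ for some probability
measures $\nu_i$. Replacing the pair $(\mu_{i-1},\mu_i)$ by $(\nu_i,\nu_iK_i)$
changes each of
\[
\|f\|_{1,i},\qquad\|f\|_{2,i}^2,\qquad\mathcal E_i(f),\qquad
\Var_{\mu_i}(f)=\min_{s\in\mathbb R}\|f-s\|_{2,i}^2
\]
by a factor of at most $\kappa$. Moreover, $1-\sigma_i^2$ is the minimum of
$\mathcal E_i(f)/\Var_{\mu_i}(f)$ over nonconstant $f$. Hence, if \eqref{nash}
is assumed for the new pairs and $\tilde\sigma_i$ are their singular values,
Theorem~\ref{th-nash2} holds with $C$ and $\sigma_i$ replaced by
\[
C\kappa^{2+3/(2D)}\qquad\text{and}\qquad
\bigl(1-\kappa^{-2}(1-\tilde\sigma_i^2)\bigr)^{1/2}.
\]

For a $c$-stable sequence, take $\nu_i=\mu_0$ and $\kappa=c$. For a $c$-stable
family of irreducible aperiodic kernels, take the invariant measures
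$\nu_i=\lim_k\mu_0K_i^k$ and $\kappa=c^2$. This gives Theorems~2.5 and~2.6 of
\cite{SZ2}, again with \eqref{nash} assumed at the last $m$ times for the
relative-sup bounds. Here $m=0$ is also allowed, with $2Cc^{1/D}$ in place of
$C_1/m$. Indeed, stability and \eqref{nash2} for point masses give
$\mu_n\ge c^{-2}\nu_1K_1\ge c^{-2}(2C)^{-2D}$ for all $n$.

\subsection{Two examples on two points}\label{sec-ex}
Take $V=\{0,1\}$, $T=1$, $D=1/2$, $C=4$ and $0<\delta\le1/2$. If
$\mu_i\ge1/4$, then $\|f\|_{2,i}^2\le4\|f\|_{1,i}^2$, so \eqref{nash} holds at
time $i$. This applies to $i=1$ in both examples. On two points, $\sigma_i$ is
the absolute value of the correlation between the states at times $i-1$
and~$i$.

(1) Let $\mu_0(1)=\delta$, $K_1(0,1)=1/2$ and $K_1(1,1)=1$. The
$\ell^2\to\ell^\infty$ norm of $K_{0,0}$ is $\delta^{-1/2}$. For $n=1$, the
square of the left-hand side of \eqref{d2} is at least
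$(1-\delta)/(1+\delta)$, whereas $\sigma_1^2=\delta/(1+\delta)$. Letting
$\delta\to0$ shows that the first correction in Remark~\ref{rem-compare} is
needed.

(2) Let $\mu_0$ be uniform, $K_1=K_3=I$, $K_2(0,0)=1$ and $K_2(1,1)=\delta$.
Take $m=1$ and $n=3$. The left-hand side of \eqref{dsup} is at least $1$
because $K_{0,3}(0,1)=0$, whereas $\sigma_2^2=\delta/(2-\delta)$. Letting
$\delta\to0$ shows that the second correction is needed.

\end{document}
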